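\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Y}{\mathbb Y}
\newcommand{\E}{\mathcal E}
\newcommand{\HH}{\mathrm H}
\newcommand{\W}{\mathrm W}
\newcommand{\ii}{\mathbf i}

\title{Observables of Macdonald processes via Lagrange interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the formula of Borodin, Corwin, Gorin and Shakirov for multilevel
observables of formal Macdonald processes. It uses Lagrange interpolation and the two properties
that define the Macdonald symmetric functions. As an application we recover their Fredholm
determinant formula for Macdonald measures without Noumi's operator.
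\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Macdonald processes \cite{BC} are a two--parameter deformation of the Schur processes of
\cite{OR}. Their degenerations describe directed polymers and $q$--TASEP \cite{BC}, as well as
general $\beta$ random matrices \cite{BG}. Much of what is known about these systems comes from
contour--integral formulas for averages. The general multilevel formula of this kind is the main
theorem of Borodin, Corwin, Gorin and Shakirov \cite{BCGS}. Here we derive it directly from the
definition of the Macdonald symmetric functions.

\medskip

Fix $0<q,t<1$. Let $\Y$ be the set of partitions, and let $P_\bullet$, $Q_\bullet$ be the (skew)
Macdonald symmetric functions. For sets of variables $X$ and $Y$ put
\begin{gather*}
 \Pi(X;Y)=\prod_{i,j}\frac{(tx_iy_j;q)_\infty}{(x_iy_j;q)_\infty},\qquad
 \Psi_{\lambda,\mu}(X;Y)=\sum_{\nu\in\Y}P_{\lambda/\nu}(X)Q_{\mu/\nu}(Y),\\
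 \HH(X;Y)=\prod_{i,j}\frac{1-tx_iy_j}{1-x_iy_j},\qquad
 \W(X;Y)=\prod_{i,j}\frac{(1-tx_iy_j)(1-qx_iy_j)}{(1-x_iy_j)(1-qtx_iy_j)},
\end{gather*}
where $(x;q)_\infty=\prod_{k\ge0}(1-xq^k)$. Given infinite sets of variables $A^1,\dots,A^N$ and
$B^1,\dots,B^N$, the \emph{formal Macdonald process} assigns to a point of $\Y^N$ the power series
\[
 \mathbb{MP}(\lambda^1,\dots,\lambda^N)=
 \frac{P_{\lambda^1}(A^1)\,\Psi_{\lambda^2,\lambda^1}(A^2;B^1)\cdots
 \Psi_{\lambda^N,\lambda^{N-1}}(A^N;B^{N-1})\,Q_{\lambda^N}(B^N)}
 {\prod_{1\le\alpha\le\beta\le N}\Pi(A^\alpha;B^\beta)}.
\]
The observables are built from the elementary symmetric polynomials $e_r$:
\[
 \E_r(\lambda)=\lim_{n\to\infty}e_r(q^{-\lambda_1},q^{-\lambda_2}t,\dots,q^{-\lambda_n}t^{n-1}),
 \qquad r\ge0.
\]
For $V=\{v_1,\dots,v_r\}$ write $(qV)^{-1}=\{(qv_1)^{-1},\dots,(qv_r)^{-1}\}$ and
\[
 DV=\frac1{r!\,(2\pi\ii)^r}\det\left[\frac1{v_k-tv_\ell}\right]_{k,\ell=1}^r dv_1\cdots dv_r .
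\]

\begin{theorem}[{\cite[Theorem 1.1]{BCGS}}]\label{thm:main}
Let $N\ge1$ and $r_1,\dots,r_N\ge0$. Choose radii $R_1,\dots,R_N>0$ with $R_\beta<qR_\alpha$
whenever $\alpha<\beta$, and let $V^m$ consist of $r_m$ variables running counterclockwise over the
circle $|v|=R_m$. Then, as formal power series,
\begin{multline}\label{eq:main}
 \sum_{\lambda^1,\dots,\lambda^N\in\Y}\E_{r_1}(\lambda^1)\cdots\E_{r_N}(\lambda^N)\,
 \mathbb{MP}(\lambda^1,\dots,\lambda^N)\\
 =\oint\prod_{m=1}^N DV^m
 \prod_{1\le\alpha\le\beta\le N}\HH\big((qV^\alpha)^{-1};B^\beta\big)\,\HH\big(A^\alpha;V^\beta\big)
 \prod_{1\le\alpha<\beta\le N}\W\big((qV^\alpha)^{-1};V^\beta\big).
\end{multline}
\end{theorem}

{\bf Remark.} In the arXiv version of \cite{BCGS}, whose numbering we follow, the factors $\W$ are
printed under the product over $\alpha\le\beta$. This is a misprint, since $\W((qV)^{-1};V)$
vanishes for nonempty $V$. The proof given there yields $\alpha<\beta$, as in \eqref{eq:main} and
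in \cite[Corollary 3.11]{BCGS}.

\medskip

Most of the difficulty lies in the case $N=1$. The proof in \cite{BCGS} starts from an integral
formula of \cite{BC}, which rests on the diagonalization of Macdonald's difference operators and on
the Cauchy determinant. It then moves contours across the poles $v_k=tv_\ell$, shows that the
resulting strings of residues vanish, splits the integral into $2^r$ pieces, and takes two limits.
The levels are joined through nested scalar products in $N-1$ auxiliary sets of variables.

The shortest later route that we know is due to Koshida \cite{K}, who obtains multilevel formulas
by normal ordering of vertex operators. It takes as input the free field realization of the higher
Macdonald operators from \cite{Sh}, \cite{FHHSY}, which is the case $N=1$ in another form. Nazarov
and Sklyanin \cite{NSk} prove a Hall--Littlewood version of that case. They begin, as we do, by
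applying Macdonald's determinant to $\Pi$, and then establish a determinantal identity by induction.

Our argument avoids the poles $v_k=tv_\ell$ altogether. Lagrange interpolation at the zeros of a
polynomial $\chi$ of degree $n$ produces the kernel $t^n\chi(v/t)/(v-tw)$, evaluated where
$\chi(w)=0$. We may therefore replace this kernel by the \emph{polynomial}
\[
 t^n\,\frac{\chi(v/t)-\chi(w)}{v-tw}.
\]
The integral can then be written over the required circles from the start, and the subtracted term
contributes $O(t^n)$. We have not seen this device used for Theorem \ref{thm:main}. With it we need
no contour deformation, Cauchy determinant or symmetrization identity, and we do not have to know
beforehand that any operator is diagonalized by the $P_\lambda$.

The other ingredients are known. Combining triangularity with the symmetry of a kernel is
Macdonald's method \cite[VI.3--4]{M}. The interpolation matrix is a form of the Ruijsenaars Lax
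matrix, cf.\ \cite{H}. Our passage from one level to $N$ levels is the vertex operator computation
of \cite{K}, written as a substitution of power sums; for $r=1$ the operator involved goes back to
\cite{AMOS}, \cite{GH}. The complete proof of Theorem \ref{thm:main} occupies Sections
\ref{sec:def} and \ref{sec:obs}.

\medskip

The case $N=1$ also gives the second result highlighted in \cite{BCGS}. Let
$a=(a_1,\dots,a_N)$ be nonzero complex numbers, and let $\rho$ be a homomorphism from the algebra
of symmetric functions to $\mathbb C$. Assume that for some $0<R<1$ we have $|a_i|R<1$ for all $i$,
and $|p_k(\rho)|<R^k$ for all power sums $p_k$.

\begin{theorem}[{\cite[Theorems 1.2 and 4.8]{BCGS}}]\label{thm:fred}
Let $\gamma$ be the positively oriented boundary of a closed region
$\Omega\subset\{|w|<R^{-1}\}$. Suppose that the $a_i$ lie in the interior of $\Omega$ and that
$q^k\Omega$ lies outside $\Omega$ for all $k\ge1$. Then, as power series in $u$,
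\begin{equation}\label{eq:fred}
 \sum_{\lambda\in\Y}\prod_{i=1}^N
 \frac{(q^{\lambda_i}t^{N-i+1}u;q)_\infty}{(q^{\lambda_i}t^{N-i}u;q)_\infty}\,
 \frac{P_\lambda(a)Q_\lambda(\rho)}{\Pi(a;\rho)}=\det(I+K)_\gamma,
\end{equation}
where
\[
 K(w,w')=\sum_{m\ge1}\frac{u^m}{q^mw-w'}\frac{G(w)}{G(q^mw)},\qquad
 G(w)=\frac1{\Pi(w;\rho)}\prod_{j=1}^N\frac{(tw/a_j;q)_\infty}{(w/a_j;q)_\infty},
\]
and $\det(I+K)_\gamma$ is the Fredholm series with respect to $dw/(2\pi\ii)$ on $\gamma$.
\end{theorem}

The original proof uses the eigenrelation for Noumi's $q$--integral operator, which Rains derives
from an elliptic integral in an appendix to \cite{BCGS}; see also \cite{NSa}. In Section
\ref{sec:fred} we use instead the duality $q\leftrightarrow t$ and a Schur complement.

\section{Basic definitions}\label{sec:def}

\subsection{Symmetric functions and alphabets}

Every symmetric function $f$ is a polynomial in the power sums $p_1,p_2,\dots$. An \emph{alphabet}
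$C$ is any choice of values $p_k(C)$ for these generators in a commutative $\mathbb C$--algebra,
and $f(C)$ is the resulting value of $f$. A set of variables is an alphabet. The union $(C,C')$ of
two alphabets has power sums $p_k(C)+p_k(C')$. The functions $\Pi$, $\HH$, $\W$ have the form
\begin{equation}\label{eq:exp}
 \exp\Big(\sum_{k\ge1}\kappa_k\,\frac{p_k(X)p_k(Y)}k\Big),\qquad\text{with}\quad
 \kappa_k=\frac{1-t^k}{1-q^k},\quad 1-t^k,\quad(1-t^k)(1-q^k),
\end{equation}
respectively. This extends them to alphabets, and shows that they turn unions into products.

The Macdonald symmetric functions are determined by two properties
\cite[VI, (2.7), (4.7), (4.13)]{M}. The first is that $P_\lambda$ is homogeneous, with
lexicographically leading monomial $x^\lambda=x_1^{\lambda_1}x_2^{\lambda_2}\cdots$. The second is
orthogonality, which is equivalent to the Cauchy identity
\begin{equation}\label{eq:cauchy}
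 \sum_{\lambda\in\Y}P_\lambda(X)Q_\lambda(Y)=\Pi(X;Y),
\end{equation}
where $Q_\lambda=b_\lambda P_\lambda$ for certain constants $b_\lambda>0$. The skew functions are
defined by $P_\lambda(X,Y)=\sum_\nu P_{\lambda/\nu}(X)P_\nu(Y)$, and likewise for $Q$.

Let $A$, $B$ be sets of variables and $C$ any alphabet. The coefficient of $Q_\nu(Y)$ in
$\Pi(C;B,Y)=\Pi(C;B)\Pi(C;Y)$ is $\sum_\mu P_\mu(C)Q_{\mu/\nu}(B)=\Pi(C;B)P_\nu(C)$. Multiplying by
$P_{\lambda/\nu}(A)$ and summing over $\nu$, we get
\begin{equation}\label{eq:transfer}
 \sum_{\mu\in\Y}\Psi_{\lambda,\mu}(A;B)\,P_\mu(C)=\Pi(C;B)\,P_\lambda(C,A).
\end{equation}

\subsection{Formal integrals}\label{sec:int}

Series in $X$, $Y$, $A^m$, $B^m$ are formal, and are integrated coefficient by coefficient. The
integration variables are complex numbers, and an integral over no variables equals its integrand.

On the torus $|v_1|=\dots=|v_r|=R$, the form $DV$ is the uniform probability measure multiplied by
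$\frac1{r!}\det[(1-tv_\ell/v_k)^{-1}]$. This has two consequences for a Laurent polynomial $g(V)$.
\begin{itemize}
\item[(i)] The integral $\oint DV\,g(V)$ depends only on the part of $g$ of total degree $0$, and
not on $R$. Indeed, the density is unchanged when all $v_k$ are multiplied by the same number.
\item[(ii)] We have $\oint DV\,g(V)=\oint DV\,g((qV)^{-1})$. Indeed, for $R=q^{-1/2}$ the map
$v_k\mapsto(qv_k)^{-1}$ preserves the uniform measure and transposes the matrix.
\end{itemize}

\section{Observables of formal Macdonald processes}\label{sec:obs}

\subsection{One level}

We begin with the case $N=1$ of Theorem \ref{thm:main}.

\begin{proposition}\label{prop:one}
Let $V$ consist of $r\ge0$ variables on a circle $|v|=R$. Then
\begin{equation}\label{eq:one}
 \sum_{\lambda\in\Y}\E_r(\lambda)P_\lambda(X)Q_\lambda(Y)
 =\Pi(X;Y)\oint DV\,\HH(X;V)\,\HH\big((qV)^{-1};Y\big).
\end{equation}
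\end{proposition}

We first prove an exact formula for a finite set $Y=(y_1,\dots,y_n)$. Let $T_i$ be the substitution
$y_i\mapsto y_i/q$, and define operators $D_n^r$ by
\begin{equation}\label{eq:D}
 \sum_{r\ge0}u^rD_n^r=\frac1{\prod_{i<j}(y_i-y_j)}\sum_{\sigma\in S_n}\operatorname{sgn}(\sigma)
 \prod_{i=1}^n y_i^{\,n-\sigma(i)}\big(1+ut^{\sigma(i)-1}T_i\big).
\end{equation}
Up to normalization these are Macdonald's operators with parameters $q^{-1},t^{-1}$. We use nothing
about them beyond \eqref{eq:D}.

\begin{lemma}\label{lem:lagrange}
Suppose that the points $z_i=y_i/q$ lie inside the circle $|v|=R$, and put
$\chi(v)=\prod_{i=1}^n(v-z_i)$. Then, with all $v_k$ running over this circle,
\begin{equation}\label{eq:finite}
 D_n^r\,\Pi(X;Y)=\frac{\Pi(X;Y)}{r!\,(2\pi\ii)^r}\oint
 \det\left[\frac{\HH((qv_k)^{-1};Y)-t^n\chi(v_\ell)/\chi(v_k)}{v_k-tv_\ell}\right]_{k,\ell=1}^r
 \prod_{k=1}^r\HH(X;v_k)\,dv_k.
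\end{equation}
\end{lemma}

\begin{proof}
By continuity we may assume that the $z_i$ are distinct. The substitution $T_i$ multiplies the
$i$th factor of $\Pi(X;Y)=\prod_i\Pi(X;y_i)$ by $\HH(X;z_i)$. Hence
\begin{equation}\label{eq:ratio}
 \sum_{r\ge0}u^r\,\frac{D_n^r\,\Pi(X;Y)}{\Pi(X;Y)}
 =\frac{\det\big[z_i^{n-j}+u\,\HH(X;z_i)\,t^{j-1}z_i^{n-j}\big]_{i,j=1}^n}
 {\det\big[z_i^{n-j}\big]_{i,j=1}^n}.
\end{equation}
Consider the polynomial
\[
 S(v,w)=t^n\,\frac{\chi(v/t)-\chi(w)}{v-tw}.
\]
Interpolate $x^{n-j}$ at the nodes $z_1,\dots,z_n$ and set $x=z_i/t$. Since $\chi(z_m)=0$,
Lagrange's formula reads
\[
 t^{j-1}z_i^{n-j}=t^{n-1}\sum_{m=1}^n\frac{\chi(z_i/t)}{(z_i/t-z_m)\,\chi'(z_m)}\,z_m^{n-j}
 =\sum_{m=1}^n\frac{S(z_i,z_m)}{\chi'(z_m)}\,z_m^{n-j}.
\]
So the Vandermonde matrix factors out of the numerator in \eqref{eq:ratio}, and the ratio equals
$\det[\delta_{im}+u\,\HH(X;z_i)S(z_i,z_m)/\chi'(z_m)]$. Its coefficient of $u^r$ is a sum of
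principal minors, namely
\[
 \frac1{r!}\sum_{i_1,\dots,i_r=1}^n\det\big[S(z_{i_k},z_{i_\ell})\big]
 \prod_{k=1}^r\frac{\HH(X;z_{i_k})}{\chi'(z_{i_k})}
 =\frac1{r!\,(2\pi\ii)^r}\oint\det\big[S(v_k,v_\ell)\big]
 \prod_{k=1}^r\frac{\HH(X;v_k)}{\chi(v_k)}\,dv_k.
\]
The equality is the residue theorem: in each degree in $X$, the integrand is a polynomial divided
by $\prod_k\chi(v_k)$. Now move $1/\chi(v_k)$ into the $k$th row, and note that
$t^n\chi(v/t)/\chi(v)=\HH((qv)^{-1};Y)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:one}]
Expand the right side of \eqref{eq:one} as $\sum_{\lambda,\mu}c_{\lambda\mu}P_\lambda(X)P_\mu(Y)$.
By Section \ref{sec:int}(ii) it is symmetric in $X$ and $Y$, so $c_{\lambda\mu}=c_{\mu\lambda}$. It
therefore suffices to show that the matrix $c$ is triangular, with
$c_{\lambda\lambda}=b_\lambda\E_r(\lambda)$.

Fix a monomial in $y_1,y_2,\dots$. For large $n$, its coefficient in the Taylor expansion of
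\[
 t^n\,\frac{\chi(w)}{\chi(v)}=\Big(\frac{tw}v\Big)^n\prod_{i=1}^n\frac{1-y_i/(qw)}{1-y_i/(qv)}
\]
is $(tw/v)^n$ times a Laurent polynomial independent of $n$. It thus tends to $0$ uniformly on
$|v|=|w|=R$. Consequently the right side of \eqref{eq:finite} converges coefficientwise to the
right side of \eqref{eq:one}. Extracting the coefficient of $P_\lambda(X)$ with the help of
\eqref{eq:cauchy}, we obtain, monomial by monomial,
\begin{equation}\label{eq:limit}
 \lim_{n\to\infty}D_n^r\,Q_\lambda(y_1,\dots,y_n)=\sum_{\mu\in\Y}c_{\lambda\mu}P_\mu(Y).
\end{equation}

Now apply the sum over $\sigma$ in \eqref{eq:D} to $Q_\lambda(y_1,\dots,y_n)$, where
$n\ge|\lambda|$, and put $\delta=(n-1,\dots,1,0)$. The result is an antisymmetric homogeneous
polynomial. The $T_i$ only rescale monomials, so it has no monomial above $y^{\lambda+\delta}$, and
$y^{\lambda+\delta}$ arises only from $\sigma=\mathrm{id}$ and the leading term $b_\lambda
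y^\lambda$ of $Q_\lambda$. The divisor $\prod_{i<j}(y_i-y_j)$ has leading monomial $y^\delta$.
Hence $D_n^rQ_\lambda$ is a homogeneous polynomial of degree $|\lambda|$ of the form
\[
 D_n^r\,Q_\lambda=b_\lambda\,e_r(q^{-\lambda_1},q^{-\lambda_2}t,\dots,q^{-\lambda_n}t^{n-1})\,
 y^\lambda+\text{lower monomials}.
\]
By \eqref{eq:limit}, $c_{\lambda\lambda}=b_\lambda\E_r(\lambda)$, and $c_{\lambda\mu}=0$ unless
$|\mu|=|\lambda|$ and $\mu\le\lambda$ lexicographically.
\end{proof}

Let $V^*$ be the alphabet with $p_k(V^*)=(1-q^k)\,p_k((qV)^{-1})$. By \eqref{eq:exp},
\begin{equation}\label{eq:star}
 \Pi(V^*;Y)=\HH\big((qV)^{-1};Y\big),\qquad \HH(V^*;Y)=\W\big((qV)^{-1};Y\big).
\end{equation}

\begin{corollary}\label{cor:eigen}
For every $\lambda\in\Y$,
\begin{equation}\label{eq:eigen}
 \E_r(\lambda)P_\lambda(X)=\oint DV\,\HH(X;V)\,P_\lambda(X,V^*).
\end{equation}
Here $X$ may be replaced by any alphabet independent of $V$ for which the expansion of $\HH(X;V)$
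in powers of $V$ converges uniformly on the contour (in each degree in the formal variables).
\end{corollary}

\begin{proof}
By \eqref{eq:star}, the right side of \eqref{eq:one} is $\oint DV\,\HH(X;V)\,\Pi(X,V^*;Y)$. Taking
the coefficient of $Q_\lambda(Y)$ gives \eqref{eq:eigen}. By Section \ref{sec:int}(i), the terms of
$\HH(X;V)$ of degree greater than $|\lambda|$ in $V$ contribute zero. So \eqref{eq:eigen} is a
polynomial identity in the $p_k(X)$, and it survives any substitution that allows termwise
integration.
\end{proof}

\subsection{Several levels}

Each of \eqref{eq:transfer} and \eqref{eq:eigen} turns a Macdonald function of one alphabet into a
Macdonald function of a larger alphabet. We apply the two in turn.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $C^0$ be the empty alphabet, and put $C^m=(C^{m-1},A^m,(V^m)^*)$. By \eqref{eq:star},
\begin{align}
 \HH(C^{m-1},A^m;V^m)&=\prod_{\alpha\le m}\HH(A^\alpha;V^m)
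 \prod_{\alpha<m}\W\big((qV^\alpha)^{-1};V^m\big),\label{eq:Hm}\\
 \Pi(C^m;B^m)&=\prod_{\alpha\le m}\Pi(A^\alpha;B^m)\,\HH\big((qV^\alpha)^{-1};B^m\big).\label{eq:Pm}
\end{align}
The expansion of \eqref{eq:Hm} in powers of $V^m$ converges uniformly on the contours, because
$R_m<qR_\alpha$ for $\alpha<m$. Thus \eqref{eq:eigen} and \eqref{eq:transfer} give
\begin{align*}
 \E_{r_m}(\lambda^m)\,P_{\lambda^m}(C^{m-1},A^m)
 &=\oint DV^m\,\HH(C^{m-1},A^m;V^m)\,P_{\lambda^m}(C^m),\\
 \sum_{\lambda^m\in\Y}\Psi_{\lambda^{m+1},\lambda^m}(A^{m+1};B^m)\,P_{\lambda^m}(C^m)
 &=\Pi(C^m;B^m)\,P_{\lambda^{m+1}}(C^m,A^{m+1}).
\end{align*}

Multiply the left side of \eqref{eq:main} by $\prod_{\alpha\le\beta}\Pi(A^\alpha;B^\beta)$. All
terms of $\Psi_{\lambda,\mu}(A;B)$ have degree at least $|\mu|-|\lambda|$ in $B$, so only
partitions of size at most $d$ contribute in total degree $d$ in $B^1,\dots,B^N$. The sums
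therefore commute with the integrals. Starting from $P_{\lambda^1}(A^1)=P_{\lambda^1}(C^0,A^1)$,
apply the two identities above alternately for $m=1,\dots,N$, using \eqref{eq:cauchy} for the last
sum, over $\lambda^N$. The result is
\[
 \oint\prod_{m=1}^N DV^m\;\HH(C^{m-1},A^m;V^m)\,\Pi(C^m;B^m).
\]
Substituting \eqref{eq:Hm} and \eqref{eq:Pm} and dividing by
$\prod_{\alpha\le\beta}\Pi(A^\alpha;B^\beta)$ gives \eqref{eq:main}.
\end{proof}

\section{A Fredholm determinant}\label{sec:fred}

This section needs one more standard fact, the duality \cite[VI, (5.1)]{M}. If $\lambda'$ is the
partition conjugate to $\lambda$, then the automorphism
$\omega:p_k\mapsto-\frac{1-t^k}{1-q^k}\,p_k$ satisfies
\[
 \omega P_{\lambda'}(\,\cdot\,;t,q)=(-1)^{|\lambda|}Q_\lambda(\,\cdot\,;q,t),\qquad
 \omega Q_{\lambda'}(\,\cdot\,;t,q)=(-1)^{|\lambda|}P_\lambda(\,\cdot\,;q,t).
\]
That exchanging $q$ and $t$ relates Macdonald's operators to Noumi's is known from \cite{NSa}. For
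determinants of the type \eqref{eq:large} below, cf.\ \cite[Theorem 3.2.16]{BC} and
\cite[Section 5]{K}.

\begin{proof}[Proof of Theorem \ref{thm:fred}]
Denote the left side of \eqref{eq:fred} by $F$. For $\max|a_i|<s<R^{-1}$, homogeneity, the
Cauchy--Schwarz inequality and \eqref{eq:cauchy} give
\[
 \Big(\sum_\lambda|P_\lambda(a)Q_\lambda(\rho)|\Big)^2
 \le\Pi(a/s;\bar a/s)\,\Pi(s\rho;s\bar\rho)<\infty,
\]
where $p_k(s\rho)=s^kp_k(\rho)$ and the bar conjugates the power sums. Each $u$--coefficient of the
observable is bounded in $\lambda$. Hence each $u$--coefficient of $F$ converges absolutely and is
holomorphic in $a$ on the polydisc $|a_i|<R^{-1}$. Set
\[
 f(v)=\frac{G(v)}{G(qv)}=\frac1{\HH(\rho;v)}\prod_{j=1}^N\frac{a_j-tv}{a_j-v},\qquad
 L(v,w)=\frac{f(v)}{w-qv}.
\]

\noindent{\bf Step 1: a large circle.} Write \eqref{eq:one} with $q$ and $t$ exchanged, and apply
$\omega$ in both $X$ and $Y$. By \eqref{eq:exp}, the result is
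\begin{multline*}
 \sum_{\lambda\in\Y}e_r(t^{-\lambda'_1},t^{-\lambda'_2}q,\dots)\,Q_\lambda(X)P_\lambda(Y)\\
 =\frac{\Pi(X;Y)}{r!\,(2\pi\ii)^r}\oint\det\left[\frac1{v_k-qv_\ell}\right]_{k,\ell=1}^r
 \prod_{k=1}^r\frac{dv_k}{\HH(X;v_k)\,\HH((tv_k)^{-1};Y)}.
\end{multline*}
Integrate over a circle $\Gamma_1=\{|v|=s_1\}$ with $\max|a_i|<s_1<R^{-1}$, and specialize
$X=\rho$, $Y=a$. The series $\HH(\rho;v)^{-1}\HH((tv)^{-1};a)^{-1}$ converges uniformly on
$\Gamma_1$ to $t^{-N}f(v)$. Multiply by $(-ut^N)^r$ and sum over $r$. Only partitions with at most
$N$ rows contribute, and grouping their columns by length gives
\[
 \prod_{j\ge1}\big(1-ut^{N-\lambda'_j}q^{j-1}\big)
 =(u;q)_\infty\prod_{i=1}^N
 \frac{(q^{\lambda_i}t^{N-i+1}u;q)_\infty}{(q^{\lambda_i}t^{N-i}u;q)_\infty}.
\]
We conclude that
\begin{equation}\label{eq:large}
 (u;q)_\infty\,F=\det(I-uL)_{\Gamma_1}.
\end{equation}

\noindent{\bf Step 2: a thin annulus.} Suppose that all $a_i$ lie in an annulus $s_0<|v|<s_1$ with
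$qs_1<s_0$. Let $\Gamma_0$ be the counterclockwise circle $|v|=s_0$, and let
$\gamma_0=\Gamma_1-\Gamma_0$ be the boundary of the annulus. Integrating over $\Gamma_1$ is the
same as integrating over the disjoint union of $\Gamma_0$ and $\gamma_0$. The Schur complement
formula for this block decomposition reads
\begin{equation}\label{eq:schur}
 \det(I-uL)_{\Gamma_1}=\det(I-uL)_{\Gamma_0}\,\det\Big(I-\sum_{m\ge1}u^mL_m\Big)_{\gamma_0},
\end{equation}
where $L_1=L$ and $L_{m+1}(v,w)=\frac1{2\pi\ii}\oint_{\Gamma_0}L(v,z)L_m(z,w)\,dz$. (This formula
and $\log\det=\operatorname{tr}\log$ pass from matrices to continuous kernels by Riemann sums, in
each order in $u$.)

The function $f$ is holomorphic on $|z|\le s_0$. For $v,w$ in the closed annulus, induction on $m$
and Cauchy's formula at $z=qv$ therefore give
\[
 L_m(v,w)=\frac{f(v)f(qv)\cdots f(q^{m-1}v)}{w-q^mv}.
\]
Thus $-\sum_mu^mL_m=K$. Since $f(0)=1$, we also have
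$\frac1{2\pi\ii}\oint_{\Gamma_0}L_m(v,v)\,dv=(1-q^m)^{-1}$, so
\[
 \det(I-uL)_{\Gamma_0}=\exp\Big(-\sum_{m\ge1}\frac{u^m}{m(1-q^m)}\Big)=(u;q)_\infty.
\]
Comparing \eqref{eq:large} with \eqref{eq:schur}, we find $F=\det(I+K)_{\gamma_0}$.

\smallskip

\noindent{\bf Step 3: the general case.} Let $a$ and $\gamma$ be as in the theorem, with the $a_i$
distinct. Since $q^k\Omega\cap\Omega=\varnothing$ for $k\ge1$, each $u$--coefficient of
$K(w,w')\prod_j(w-a_j)$ is holomorphic on $\Omega\times\Omega$. Taking residues in the Fredholm
series gives
\[
 \det(I+K)_\gamma=\det\Big[\delta_{ij}+\operatorname*{Res}_{w=a_i}K(w,a_j)\Big]_{i,j=1}^N.
\]
The right side does not involve $\gamma$. Each of its $u$--coefficients is a holomorphic function
on the polydisc divided by a product of factors $a_j-q^ka_i$, with $k\ge1$ or with $k=0$ and
$i\ne j$. These factors are nonzero under our assumptions. By Step 2 the right side agrees with $F$
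on a nonempty open set of $a$, hence wherever the factors are nonzero. The case of coinciding $a_i$
follows by continuity, with $\gamma$ fixed.
\end{proof}

\end{document}
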